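\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newtheorem{propo}{Proposition}[section]
\newtheorem{lemma}[propo]{Lemma}
\newtheorem{thm}[propo]{Theorem}
\newtheorem{coro}[propo]{Corollary}

\def\F{{\mathbb F}}
\def\E{{\mathbb E}}
\def\prob{{\mathbb P}}
\def\Code{{\mathfrak C}}
\def\rank{{\rm rank}}
\def\col{{\rm col}}
\def\List{{\cal L}}
\def\Mat{{\cal M}}
\def\Gab{{\cal G}}
\def\Pamb{P_{\rm amb}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title{Sequential Decoding and the Reliability of Network Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the symmetric network coding channel of Montanari and Urbanke, which
adds a uniformly random matrix of given rank to a block of $\ell$ packets of
length $N$. For all channel parameters and every rate $R$ below the capacity
$C$, we construct linear codes with block error probability
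$q^{-(C-R)N\ell+O(N)}$ that admit maximum likelihood decoding in $O(N^4)$
operations on average. This exponent was previously known for unstructured
random codes, with no efficient decoder. We prove that no code has a better
exponent at any rate above the Singleton bound, provided the header occupies at
most a third of each packet. This determines the reliability function in that
case. Finally, we give explicit codes, decodable in $O(N^4)$ operations in the
worst case, whose exponent is of order at least $(C-R)/\log(2/(C-R))$.
\end{abstract}

\section{Introduction}

A source sends packets through a network whose nodes forward random linear
combinations of what they receive \cite{ACLY00,Ho06}. A single corrupted packet
can then contaminate every packet at the receiver, but it changes the received
matrix only by a term of rank one. Montanari and Urbanke \cite{MU07} modeled
the total disturbance as a uniformly random matrix of given rank. They computed
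the capacity of this channel and showed that, under a divisibility condition on
the parameters, an iterative scheme achieves it with small symbol error
probability.

Efficient capacity-achieving schemes are now known for all parameters. They
are, however, far less reliable than random codes, for which no efficient
decoder is known. We show that this loss is unnecessary. Our codes place their
parity checks on a growing chain of submatrices, and the decoder searches the
resulting tree. If the submatrices are kept square for as long as possible, the
tree has small expected size at every rate up to capacity, and the error
probability is that of a random code. We also prove a converse that applies to
arbitrary codes. It shows that the resulting exponent is optimal when packets
are at least three times as long as their headers.

\section{Network Coding: Background and Related Work}

Fix a finite field $\F_q$. Logarithms are to base $q$ unless indicated. The
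source emits $\ell=\lambda N$ packets of length $N$. Each packet has a header
of length $\ell$ and a payload of length $m=N-\ell$. After removing the headers,
a code is a set $\Code\subseteq\F_q^{\ell\times m}$, and its rate is
$\log|\Code|/(N\ell)$. The channel SNC$(\lambda,\omega)$ of \cite{MU07} maps a
codeword $x$ to
\begin{equation}
y=x+z\,,
\end{equation}
where $z$ is uniform in the set $S$ of $\ell\times m$ matrices of rank
$t=\omega\ell$. We assume $0<t<\min(\ell,m)$ and let $N\to\infty$ with
$\lambda,\omega$ fixed. The capacity is
\begin{equation}
C=\frac{(\ell-t)(m-t)}{N\ell}=1-\lambda-\omega+\lambda\omega^2\,.
\end{equation}
By error probability we always mean the block error probability for a uniformly
chosen codeword. Complexity is counted in operations over $\F_q$.

For $\lambda\le 1/2$, Gabidulin codes \cite{Gab85,KK08,SKK08} correct all errors
of rank $t$ at rates up to the Singleton bound
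\begin{equation}
C_0=(1-\lambda)\max(1-2\omega,0)\,.
\end{equation}
The main theorem of \cite{MU07} covers rates up to $C$ when
$(1-\lambda)/(\lambda\omega)$ is an integer. It gives symbol error probability
$\pi$ with complexity $O(N^4\log\log(1/\pi))$, for fixed $\pi$ and large $N$.

Silva, Kschischang and K\"otter \cite{SKK10} removed the divisibility condition
and reduced the complexity to $O(N^3)$. Their \emph{error trapping} scheme sets
$v\ge t$ rows and $v$ columns of $x$ to zero, and fails with probability less
than $2t\,q^{t-v-1}$. This is exponentially small in $N$, whereas a codeword has
order $N^2$ symbols. The augmented Gabidulin codes of Bidoux, Briaud, Bros and
Gaborit \cite{BBBG22} combine a zero block with a Gabidulin code, and have a
failure exponent that is quadratic in the tolerated rank defect of that block.
Capacities of more general matrix channels are studied in
\cite{SKK10,BC16}.

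Tan, Balzano and Draper \cite{TBD12}, working with square matrices, showed that
random linear codes under minimum rank decoding have error probability
$q^{-(C-R)N\ell+o(N^2)}$. Their decoder is not efficient, and their matching
lower bound concerns that ensemble rather than all codes. List decoding up to
capacity would give the same exponent, but the efficient list decoders of
\cite{GWX16} approach capacity only as $\ell/m\to0$.

We use several classical ideas. Searching a tree code, and bounding the work
according to the point at which a wrong path leaves the correct one, is the
method of sequential decoding \cite{Woz57,Fano63,JB67}. Forbes and Shpilka
\cite{FS12} also recover a low-rank matrix progressively from one corner, in
the regime of unique decoding. Our converse conditions on part of the channel
output, in the spirit of the straight-line bound of \cite{SGB67}.

\section{Main Results}

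The \emph{average complexity} of a decoder is its expected number of operations
over the channel noise.

\begin{thm}[Random Coding Exponent with Polynomial Average Complexity]
\label{thm:Main}
Consider {\rm SNC}$(\lambda,\omega)$ over any finite field.
\begin{enumerate}
\item[(i)] For any $R\in(0,C)$ and all large $N$, there is a linear code of rate
at least $R$ with a maximum likelihood decoder of average complexity $O(N^4)$
and error probability at most
\[
q^{-(C-R)N\ell+O(N)}\,.
\]
\item[(ii)] For any $N$ and any integer $0\le g\le CN\ell$, there is a linear
code of dimension at least $CN\ell-g$ with a maximum likelihood decoder of
average complexity $O(N^5)$ and error probability at most $7000\,q^{-g}$.
\end{enumerate}
\end{thm}

Discussion: Part (ii) matches the union bound for a fully random linear code up
to an absolute constant. To reach error probability $\pi$ it gives up
$\log(1/\pi)+O(1)$ information symbols relative to capacity. Error trapping
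gives up order $N\log(1/\pi)$, although its decoder is faster than ours.
Stopping our decoder after $O(N^5/\pi)$ operations adds at most $\pi$ to the
error probability, by Markov's inequality. For polynomially small $\pi$ the
complexity is therefore polynomial in the worst case as well.

\begin{thm}[Converse]\label{thm:Converse}
Let $\lambda\le 1/2$ and $C_0<R<C$. If
\begin{equation}\label{eq:Range}
C-R\ge(1-\omega)(3\lambda-\lambda\omega-1)\,,
\end{equation}
then every code of rate at least $R$, linear or not, has error probability at
least $q^{-(C-R)N\ell-O(N)}$ under every decoder. If $\lambda<1/2$, then without
condition \eqref{eq:Range} the error probability is at least
$q^{-\beta(C-R)N\ell-O(N)}$, where
\[
\beta=\frac{(1-\lambda-\lambda\omega)^2}{4\lambda(1-\omega)(1-2\lambda)}\,.
\]
\end{thm}

Let $P^*_N(R)$ be the least error probability of a code of rate at least $R$.
The \emph{reliability function} is $E(R)=\lim_N -\log P_N^*(R)/(N\ell)$. The
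right-hand side of \eqref{eq:Range} is at most zero when
$\lambda\le1/(3-\omega)$. The two theorems, together with Gabidulin codes, thus
give the following.

\begin{coro}[Reliability Function]
Let $\lambda\le 1/(3-\omega)$, which holds for all $\omega$ if $\lambda\le1/3$.
Then
\[
E(R)=\begin{cases}\infty & \text{if } 0<R\le C_0,\\
C-R & \text{if } C_0<R<C,\end{cases}
\]
and $E(R)$ is attained at each of these rates with average complexity $O(N^4)$.
\end{coro}

If the bound on complexity has to hold for every noise realization, we lose at
most a logarithmic factor in the exponent.

\begin{thm}[Explicit Codes with Polynomial Worst-Case Complexity]
\label{thm:Worst}
For any $\lambda,\omega$ there is $c_1>0$ with the following property. For any
$R\in(0,C)$ and all large $N$, there is an explicit linear code of rate at least
$R$ with a decoder of worst-case complexity $O(N^4)$ and error probability at
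most $q^{-EN\ell}$, where
\[
E=c_1\,\frac{C-R}{\log_2(2/(C-R))}\,.
\]
\end{thm}

Discussion: Two questions are left open. We do not know whether the exponent
$C-R$ can be attained with polynomial \emph{worst-case} complexity. We also do
not determine $E(R)$ when \eqref{eq:Range} fails, although the remaining gap can
be small: for $\lambda=0.4$ and $\omega=0.1$ we have $\beta<1.09$.

\subsection{Code Construction}\label{sec:Construction}

Transposition preserves the channel, so from now on we assume $\ell\le m$. Put
\[
h=t(\ell+m-t)=\ell m-CN\ell\,,\qquad K=\ell+m-2t\,.
\]
We define shapes $a_k\times b_k$ for $0\le k\le K$. The first is $t\times t$. We
pass from $a_k\times b_k$ to the next shape by adding a row if
$a_k<\min(b_k,\ell)$, and by adding a column otherwise. The last shape is
$\ell\times m$, and for every $k$
\begin{equation}\label{eq:Shapes}
b_k-a_k\in\{0,1\}\qquad\text{or}\qquad a_k=\ell\le b_k\,.
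\end{equation}
We write $u^{(k)}$ for the upper left $a_k\times b_k$ corner of a matrix $u$.
The number of degrees of freedom of a rank $t$ matrix of this shape is
$h_k=t(a_k+b_k-t)=t(t+k)$. In particular $h_K=h$.

Let $r=h+g\le\ell m$ be the total number of checks. A \emph{schedule} is a
sequence of integers $t^2=r_0\le r_1\le\dots\le r_K\le r$ with
$r_k-r_{k-1}\le t+1$. Given a schedule, draw independent, uniformly random
linear maps
\[
H_k:\F_q^{a_k\times b_k}\to\F_q^{r_k-r_{k-1}}\quad(1\le k\le K)\,,\qquad
H_*:\F_q^{\ell\times m}\to\F_q^{r-r_K}\,.
\]
The code is
\begin{equation}
\Code=\bigl\{x:\ x^{(0)}=0,\ \ H_k(x^{(k)})=0\ \text{for }1\le k\le K,\ \
H_*(x)=0\bigr\}\,.
\end{equation}
Its dimension is at least $\ell m-r=CN\ell-g$ for every choice of the maps.

\subsection{Encoding and Decoding Algorithm}\label{sec:Decoding}

Encoding with a precomputed generator matrix takes $O(N^4)$ operations.

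The receiver computes $H_k(y^{(k)})=H_k(z^{(k)})$ for all $k$, and
$H_*(y)=H_*(z)$. It then builds lists of candidates for the corners of $z$. The
first list is $\List_0=\{y^{(0)}\}=\{z^{(0)}\}$, and
\begin{equation}
\List_k=\bigl\{u\in\F_q^{a_k\times b_k}:\ \rank(u)\le t,\ \
u^{(k-1)}\in\List_{k-1},\ \ H_k(u)=H_k(y^{(k)})\bigr\}\,.
\end{equation}
The final list is $\List=\{u\in\List_K\cap S:\ H_*(u)=H_*(y)\}$, and the output
is $y-u$ for the first $u\in\List$. By construction
$\List=\{u\in S:\ y-u\in\Code\}$. Since all elements of $S$ are equally likely,
this is maximum likelihood decoding. It succeeds whenever $|\List|=1$.

Each step is a linear problem. Suppose step $k$ adds a column to a candidate
$u\in\List_{k-1}$; rows are treated in the same way. If $\rank(u)<t$, the rank
constraint allows any new column. If $\rank(u)=t$, it confines the new column to
the column space of $u$. The checks $H_k$ impose at most $t+1$ affine equations
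on this column. Forming and solving the system costs $O(N^3)$ operations, and
writing down each solution costs $O(N^2)$. The syndromes cost $O(N^4)$, as does
the final test for each element of $\List_K$. The total complexity is therefore
\begin{equation}\label{eq:Work}
O\Bigl(N^3\sum_{k=0}^{K}|\List_k|+N^4|\List_K|\Bigr)\,.
\end{equation}

Discussion: The shapes matter. If we began with the first $t$ full columns, as
in error trapping, a rank defect $d$ would occur with probability about
$q^{-d^2}$ and would multiply the number of continuations by about
$q^{d(\ell-t)}$. The expected work would be exponential. For the shapes
\eqref{eq:Shapes}, the probability of a defect compensates for the ambiguity
that it creates. This is the content of Lemma~\ref{lem:Extensions}.

\section{Proofs}

Section~\ref{sec:Aux} derives Theorem~\ref{thm:Main} from two lemmas, which are
proved in Section~\ref{sec:Lemmas}. Theorems~\ref{thm:Converse} and
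\ref{thm:Worst} are proved in Sections~\ref{sec:Converse} and \ref{sec:Worst}.

\subsection{Auxiliary Results and Proof of the Main Theorem}\label{sec:Aux}

We use the following standard estimates, which follow from
$\prod_{i\ge1}(1-q^{-i})>1/4$. The number $\gauss{a}{k}$ of $k$-dimensional
subspaces of $\F_q^a$ lies between $q^{k(a-k)}$ and $4q^{k(a-k)}$. The number of
$a\times b$ matrices of rank $w$ lies between $\frac14q^{w(a+b-w)}$ and
$4q^{w(a+b-w)}$. In particular, a uniform $a\times b$ matrix has full rank with
probability at least $1/4$, and
\begin{equation}\label{eq:RankProb}
\prob\{\text{its rank is }w\}\le 4q^{-(a-w)(b-w)}\,.
\end{equation}

We generate the noise as $z=AB$, where $A\in\F_q^{\ell\times t}$ and
$B\in\F_q^{t\times m}$ are uniform, conditioned on both having rank $t$. Let
$\prob_0$ denote the law without this conditioning. Then $\prob\le16\,\prob_0$.

\begin{lemma}[Expected Number of Continuations]\label{lem:Extensions}
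For $0\le j<k\le K$, let $\nu_{j,k}(z)$ be the number of $a_k\times b_k$
matrices $u$ with $\rank(u)\le t$ and $u^{(j)}=z^{(j)}$. Then
\[
\E\,\nu_{j,k}(z)\le\kappa\,q^{h_k-h_j}\,,\qquad \kappa=768\,.
\]
\end{lemma}

\begin{lemma}[Expected List Sizes]\label{lem:Lists}
Let $\sigma_k=r_k-h_k$. Averaging over the noise and the code,
\[
\E|\List_k|\le1+\kappa\sum_{j<k}q^{\sigma_j-\sigma_k}\,,\qquad
\E|\List|\le 1+\kappa\,q^{-g}\sum_{j<K}q^{\sigma_j}\,.
\]
\end{lemma}

\begin{proof}[Proof of the Main Theorem \ref{thm:Main}]
The list $\List$ always contains $z$, so the error probability is at most
$\E|\List|-1$.

For (i), take $g=\lfloor(C-R)N\ell\rfloor$ and $\sigma_k=k$. This is a valid
schedule as soon as $g\ge K$. Lemma~\ref{lem:Lists} gives
$\E|\List_k|\le1+\kappa$, so the mean of \eqref{eq:Work} is $O(N^4)$. It also
bounds the error probability by $\kappa q^{K-g}$.

For (ii), postpone $\Delta=\lceil\log K\rceil$ checks to the end. That is, take
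$\sigma_k=-\min(kt,\Delta)$. Then
\[
\sum_{j<K}q^{\sigma_j}\le\sum_{j\ge0}q^{-jt}+Kq^{-\Delta}\le3\,,
\qquad q^{-\sigma_k}\le qK\,.
\]
Hence $\E|\List_k|=O(N)$, the mean of \eqref{eq:Work} is $O(N^5)$, and the error
probability is at most $3\kappa q^{-g}$.

These bounds are averages over the code. By Markov's inequality, at least a
third of the codes satisfy both the complexity bound and the error bound up to a
factor $3$. Since $9\kappa<7000$, the theorem follows.
\end{proof}

\subsection{Proofs of Lemmas}\label{sec:Lemmas}

\begin{proof}[Proof of Lemma \ref{lem:Extensions}]
Let $z'=A'B'$, where $A'$ and $B'$ have the shapes of $A$ and $B$ and are
uniform, unconditioned and independent of $z$. An $a_k\times b_k$ matrix $u$ of
rank at most $t$ factors as $u=A_0B_0$, with $A_0$ an $a_k\times t$ matrix of
rank $t$. The factorizations $(A_0T,T^{-1}B_0)$, with $T$ invertible, are all
distinct. Therefore
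\[
\prob\{z'^{(k)}=u\}\ge\tfrac14q^{t^2}q^{-t(a_k+b_k)}=\tfrac14q^{-h_k}\,.
\]
Summing over the matrices counted by $\nu_{j,k}(z)$ and averaging over $z$, we
get
\begin{equation}\label{eq:Collision}
\E\,\nu_{j,k}\le4q^{h_k}\,\prob\{z'^{(j)}=z^{(j)}\}
\le64\,q^{h_k}\,\prob_0\{z'^{(j)}=z^{(j)},\ \rank(A)=t\}\,.
\end{equation}

Write $a=a_j$ and $b=b_j$. Let $D$ be the $a\times2t$ matrix formed by the first
$a$ rows of $[A\,|\,{-A'}]$. The event $z'^{(j)}=z^{(j)}$ says that $D$
annihilates the first $b$ columns of $\binom{B}{B'}$. Given that $D$ has rank
$w$, this has probability $q^{-wb}$ under $\prob_0$. By \eqref{eq:RankProb}, the
contribution of $w=t-v$ to the last probability in \eqref{eq:Collision} is at
most
\[
4q^{-(a-w)(2t-w)-wb}=4q^{-h_j}\,q^{-v^2+v(b-a)}\,.
\]
We now use \eqref{eq:Shapes}. If $b-a\in\{0,1\}$, the sum of $q^{-v^2+v(b-a)}$
over all integers $v$ is less than $3$. If $a=\ell\le b$, then $D$ contains $A$.
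In that case $\rank(A)=t$ forces $v\le0$, and the sum over such $v$ is less than
$2$. In both cases the probability is at most $12q^{-h_j}$, and
$64\cdot12=\kappa$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Lists}]
Fix $z$. Consider an $a_k\times b_k$ matrix $u\ne z^{(k)}$ of rank at most $t$
with $u^{(0)}=z^{(0)}$, and let $j<k$ be the last index with $u^{(j)}=z^{(j)}$.
For $j<i\le k$ the matrix $u^{(i)}-z^{(i)}$ is nonzero, so its image under $H_i$
is uniform. The maps are independent, hence $u\in\List_k$ with probability
$q^{-(r_k-r_j)}$. By Lemma~\ref{lem:Extensions},
\[
\E|\List_k|-1\le\sum_{j<k}\kappa\,q^{h_k-h_j}q^{-(r_k-r_j)}
=\kappa\sum_{j<k}q^{\sigma_j-\sigma_k}\,.
\]
A wrong element of $\List_K$ passes the check $H_*$ with probability
$q^{-(r-r_K)}=q^{\sigma_K-g}$. This gives the second bound.
\end{proof}

\subsection{Reliability Function}\label{sec:Converse}

In this section a code is a family $x_1,\dots,x_M$ of matrices, with repetitions
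allowed. Let $\Lambda(y)=\{i:\ y-x_i\in S\}$. Call a pair $(i,z)\in[M]\times S$
\emph{ambiguous} if $|\Lambda(x_i+z)|\ge2$, and let $\Pamb$ be the fraction of
ambiguous pairs. For each $y$ a decoder is right for at most one member of
$\Lambda(y)$. Its error probability is therefore at least $\Pamb/2$.

The proof has two steps. We first lower the rank of the noise, at essentially
the same gap to capacity, until the code lies just above the Singleton bound.
There the pigeonhole principle supplies many close pairs of codewords, and we
show that they cause many \emph{distinct} ambiguous pairs.

\begin{lemma}[Reduction of the Rank]\label{lem:Reduction}
Let $1\le s\le t$. Suppose that every family with at least $M/8$ members has
$\Pamb\ge p$ for the parameters $(\ell-t+s,\,m-t+s,\,s)$. Then every family with
$M$ members has $\Pamb\ge2^{-10}p$ for the parameters $(\ell,m,t)$.
\end{lemma}

\begin{proof}
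Let $k=t-s$, and split matrices into four blocks with upper left block of size
$k\times k$. Fix $\theta=(y_{11},y_{12},y_{21})$. For each $i$ such that
$y_{11}-x_{i,11}$ is invertible, put
\[
x_i^\theta=x_{i,22}+(y_{21}-x_{i,21})(y_{11}-x_{i,11})^{-1}(y_{12}-x_{i,12})\,.
\]
By the Schur complement formula, $\rank(y-x_i)=k+\rank(y_{22}-x_i^\theta)$. So
each ambiguous pair of the family $(x_i^\theta)$ yields an ambiguous pair of the
original family, and the pairs obtained in this way are all distinct.

For uniform $\theta$, the family $(x_i^\theta)$ has at least $M/4$ members on
average and never more than $M$. Hence it has at least $M/8$ members for at
least an eighth of the $q^{k(\ell+m-k)}$ values of $\theta$. The reduced channel
has at least $\frac14q^{h-k(\ell+m-k)}$ noise matrices. We obtain at least
$pMq^h/256$ ambiguous pairs, out of $M|S|\le4Mq^h$.
\end{proof}

\begin{lemma}[Codes Above the Singleton Bound]\label{lem:Threshold}
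Let $2t\le\ell\le m$ and $m-t\ge2$, and put $n=\ell-t$. If
$M\ge2q^{(\ell-2t)m}$, then $\Pamb\ge q^{-\Phi-O(m)}$, with an absolute implied
constant, where
\[
\Phi=\max_{0\le k\le t}\ k\Bigl(m-\frac{kn}{t}\Bigr)\,.
\]
\end{lemma}

\begin{proof}
We write $f\gtrsim f'$ for $f\ge q^{-O(m)}f'$. Let $\col(u)$ be the column space
of a matrix $u$. For a subspace $V\subseteq\F_q^\ell$, let $\Mat_V$ be the space
of $\ell\times m$ matrices with columns in $V$. If $\dim V=t$, let $\alpha(i,V)$
be the fraction of matrices $u\in\Mat_V$ such that $u\in S$ and $(i,u)$ is
ambiguous. Since $|S|\le\gauss{\ell}{t}q^{tm}$,
\begin{equation}\label{eq:Alpha}
\Pamb\ge\E\,\alpha(i,V)\qquad\text{for uniform }(i,V)\,.
\end{equation}
We will use the following fact. If some rows of a $t\times m$ matrix are fixed
and independent and the others are uniform, then it has rank less than $t$ with
probability at most
\begin{equation}\label{eq:Quarter}
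\sum_{i<t}q^{i-m}\le 1/4\,.
\end{equation}

\medskip\noindent\emph{Step 1: close pairs.}
For each subspace $U$ of dimension $2t$, the space $\Mat_U$ has
$q^{(\ell-2t)m}\le M/2$ cosets. Pair up the indices whose codewords lie in the
same coset, leaving at most one unpaired index in each coset. At least half of
the indices then have a \emph{partner} for $U$.

A \emph{triple} $(i,V,V')$ consists of an index and two $t$-dimensional
subspaces with $V\cap V'=0$. Draw one uniformly and put $U=V\oplus V'$. With
probability at least $1/2$, the index $i$ has a partner $i'$ for $U$. In that
case $x_{i'}-x_i=z-z'$ for unique $z\in\Mat_V$ and $z'\in\Mat_{V'}$, and we put
\[
y=x_i+z=x_{i'}+z'\,.
\]

Suppose first that, with probability at least $1/4$, there is a partner and
$\rank(x_{i'}-x_i)<t$. Given such a pair $(i,U)$, the space $V$ contains
$\col(x_{i'}-x_i)$ with probability at least $1/\gauss{2t}{t}\ge q^{-t^2}/4$.
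When it does, and $u$ is uniform in $\Mat_V$, both $u$ and $u+x_i-x_{i'}$ are
uniform in $\Mat_V$. So $\alpha(i,V)\ge1/2$ by \eqref{eq:Quarter}. Hence
$\Pamb\ge q^{-t^2}/32$. This is enough, because $\Phi\ge t(m-n)\ge t^2$.

Otherwise, with probability at least $1/4$, there is a partner and
$\col(x_{i'}-x_i)$ contains a subspace $U_1$ of dimension $t$. Given $(i,U)$,
the space $V$ is a complement of $U_1$ in $U$ with probability at least $1/4$.
Given such a $V$, the space $V'$ is the graph of a uniform linear map $U_1\to V$.
It is thus also a complement of $U_1$ with probability at least $1/4$. If both
are complements, then $z$ and $z'$ have rank $t$. Call a triple \emph{good} if
$i$ has a partner and $z,z'\in S$. We have shown that a fraction at least $1/64$
of the triples are good. The map $(i,V,V')\mapsto(i',V',V)$ is an involution on
the good triples, and it preserves $y$.

\medskip\noindent\emph{Step 2: levels.}
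Many good triples may lead to the same $y$. To control this, let
$|\Lambda(y)|\ge2$ and $i\in\Lambda(y)$. Call a subspace of $\col(y-x_i)$
\emph{shared} if it also lies in $\col(y-x_{i''})$ for some other
$i''\in\Lambda(y)$. Put $\eta=1/(2tm)$. The \emph{level} of $(i,y)$ is the
largest $j\in\{0,\dots,t\}$ such that a fraction at least $1-\eta$ of the
$j$-dimensional subspaces of $\col(y-x_i)$ are shared.

Let $j<t$. A member of $\Lambda(y)$ of level at most $j$ has more than
$\eta\gauss{t}{j+1}$ unshared subspaces of dimension $j+1$, and none of these
belongs to another member. The number of such members is therefore at most
\begin{equation}\label{eq:LevelCount}
\gauss{\ell}{j+1}\Big/\Bigl(\eta\gauss{t}{j+1}\Bigr)\le\frac4\eta\,q^{(j+1)n}\,.
\end{equation}

By the involution, in at least half of the good triples the level of $(i',y)$ is
at most that of $(i,y)$. Hence there is a $j$ for which a fraction at least
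$\delta=1/(128(t+1))$ of all triples are good and satisfy
\[
\text{level of }(i',y)\ \le\ \text{level of }(i,y)=j\,.
\]
Call these triples \emph{selected}, and put $k=t-j$. Let
$X(i,V)\subseteq\Mat_V$ be the set of matrices $z$ that arise from selected
triples $(i,V,\cdot)$.

Given $(i,V,z)$, the matrix $y$ is fixed, and a good triple is determined by
$i'$ because $V'=\col(y-x_{i'})$. So each $z\in X(i,V)$ arises from at most
$4q^{(j+1)n}/\eta$ selected triples. For $j<t$ this is \eqref{eq:LevelCount}. For
$j=t$ it holds because there are at most $4q^{tn}$ spaces $V'$.

Each pair $(i,V)$ lies in $q^{t^2}\gauss{n}{t}\ge q^{tn}$ triples. For a
fraction at least $\delta/2$ of the pairs, a fraction at least $\delta/2$ of
these triples are selected. For those pairs,
\begin{equation}\label{eq:SizeX}
|X(i,V)|\ge\frac{\delta\eta}{8}\,q^{(t-j-1)n}\gtrsim q^{kn}\,.
\end{equation}

\medskip\noindent\emph{Step 3: spreading along shared subspaces.}
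Fix such a pair $(i,V)$ and write $X=X(i,V)$. Let $z\in X$, and let
$V_0\subseteq V$ be a $j$-dimensional subspace that is shared for $(i,x_i+z)$,
say with $i''$. For uniform $D\in\Mat_{V_0}$, each of $z+D$ and
$x_i+z-x_{i''}+D$ has rank $t$ with probability at least $3/4$, by
\eqref{eq:Quarter}. So at least half of the matrices in the coset $z+\Mat_{V_0}$
count towards $\alpha(i,V)$. Call such a coset \emph{spoiled}. We show that for
some $V_0$ there are many spoiled cosets.

Let $z$ be uniform in $X$, let $V_0$ be an independent uniform $j$-dimensional
subspace of $V$, and put $f=|X\cap(z+\Mat_{V_0})|$. In a basis of $V$, the matrix
$z$ is described by $t$ rows. Han's inequality \cite{Han78} states that a
uniformly chosen set of $k$ out of $t$ discrete random variables has, on
average, entropy at least $k/t$ times the joint entropy. Apply it to these rows,
in a uniformly random basis, with $V_0$ spanned by the other $j$ basis vectors.
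The chosen rows describe the coset $z+\Mat_{V_0}$, and the conditional entropy
of $z$ given this coset is the mean of $\log f$. Therefore
\[
\E\log f\le\frac jt\log|X|\,.
\]
Let $\cal E$ be the event that $V_0$ is shared for $(i,x_i+z)$. It has
probability at least $1-\eta$, since the level is $j$. Using $\log f\ge0$ and
$\log|X|\le tm$, we get
\[
\E[\log f\mid{\cal E}]\le(1+2\eta)\frac jt\log|X|\le\frac jt\log|X|+1\,.
\]
By Jensen's inequality and \eqref{eq:SizeX}, the number of spoiled cosets,
averaged over $V_0$, is at least
\[
|X|\;\E[\mathbf 1_{\cal E}/f]\ge\frac{1}{2q}|X|^{k/t}\gtrsim q^{k^2n/t}\,.
\]
There are $q^{km}$ cosets of $\Mat_{V_0}$ in $\Mat_V$. Hence
$\alpha(i,V)\gtrsim q^{-k(m-kn/t)}\ge q^{-\Phi}$ for a fraction at least
$\delta/2$ of the pairs $(i,V)$, and \eqref{eq:Alpha} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Converse}]
Put $n=\ell-t$ and $g=(C-R)N\ell$, so that $M\ge q^{n(m-t)-g}$. Let $s$ be the
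least positive integer with $s(m-\ell+s)\ge g+4$, and put $e=m-\ell+s$. Then
$se=g+O(N)$. At $s=\min(t,n)$ the expression $s(m-\ell+s)$ equals
$(C-C_0)N\ell$. Since $R>C_0$, we have $s\le\min(t,n)$ for large $N$.

The reduced parameters of Lemma~\ref{lem:Reduction} are $(n+s,\,n+e,\,s)$. As
$(n-s)(n+e)=n(m-t)-se$, we have $M/8\ge2q^{(n-s)(n+e)}$. So
Lemma~\ref{lem:Threshold} applies to the reduced channel, and the error
probability of the original code is at least $q^{-\Phi-O(N)}$, with
\[
\Phi=\max_{0\le k\le s}k\Bigl(n+e-\frac{kn}{s}\Bigr)\,.
\]
If $e\ge n$, the maximum is at $k=s$, and $\Phi=se=g+O(N)$. Condition
\eqref{eq:Range} reads $g\ge n(n-m+\ell)$. It implies $s\ge n-m+\ell$, that is,
$e\ge n$. This proves the first claim.

If $e<n$, maximizing over all real $k$ gives $\Phi\le se\,(n+e)^2/(4ne)$. The
factor $(n+e)^2/(4ne)$ decreases on $0<e\le n$, and $e\ge m-\ell$. For
$\lambda<1/2$ it is therefore at most $(m-t)^2/(4n(m-\ell))=\beta$. Since
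$\beta\ge1$, the second claim holds in both cases.
\end{proof}

\subsection{Worst-Case Complexity}\label{sec:Worst}

We replace the search by algebraic decoding on corners that grow geometrically.
Each step combines a zero block with a Gabidulin code, as in \cite{BBBG22}. We
use the following form of error and erasure decoding \cite{Gab85,SKK08}.

\begin{propo}[Gabidulin Codes]\label{pro:Gabidulin}
For all $p,p',\rho$ there is an explicit linear code
$\Gab(p,p',\rho)\subseteq\F_q^{p\times p'}$ of codimension at most
$\rho\max(p,p')$, with a decoder of complexity $O(\max(p,p')^4)$ and the
following property. Given a noisy codeword and a subspace
$W_1\subseteq\F_q^{p'}$, the decoder recovers the noise whenever the rows of the
noise lie in some subspace $W\supseteq W_1$ with $2\dim W-\dim W_1\le\rho$.
\end{propo}

This is the code of minimum rank distance $\rho+1$, with $\dim W_1$ erasures and
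$\dim W-\dim W_1$ errors. For $\rho\ge\min(p,p')$ it is the zero code.

\begin{proof}[Proof of Theorem \ref{thm:Worst}]
Put $n=\ell-t$, and let $G$ be a parameter of order $N^2$, to be chosen below.
Let $J$ be the least positive integer with $n/3^J\le\sqrt G$, and put
$n_j=\lfloor n/3^{J-j}\rfloor$. For $j<J$, corner $j$ is the upper left square
of side $t+n_j$. Corner $J$ is the whole matrix.

\medskip\noindent\emph{Construction.}
Corner $0$ of a codeword is zero. For $j<J$, write corner $j+1$ as
\[
\begin{pmatrix}x_{11}&x_{12}\\x_{21}&x_{22}\end{pmatrix},
\]
where $x_{11}$ is corner $j$, of side $a=t+n_j$. There are $p\ge2n_j$ new rows
and $p'\ge2n_j$ new columns. Put $d=\lceil G/n_j\rceil$ and $c=\max(a-p,0)$.
Then $c\le\max(t-n_j,0)$ and $a-c\le p$. We impose three conditions.
\begin{enumerate}
\item The first $c$ columns of $x_{21}$ are zero, and the other columns form a
word of $\Gab(p,a-c,t-c+6d)$.
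\item The same holds for $x_{12}^T$, with $p'$ in place of $p$ throughout.
\item The block $x_{22}$ belongs to $\Gab(p,p',4d)$.
\end{enumerate}
These amount to at most $(p+p')(t+10d)$ checks. The sum of $p+p'$ over all steps
is $\ell+m-2t-2n_0$. In each step $p+p'=O(n_j)$, with a constant that depends
only on $\lambda$ and $\omega$. The total number of checks is thus at most
\begin{equation}\label{eq:Redundancy}
h+n_0^2+10\sum_{j<J}d\,(p+p')=h+O(GJ+N)\,.
\end{equation}

\medskip\noindent\emph{Typical noise.}
Recall that $z=AB$. Call step $j$ \emph{typical} if the first $t+n_j$ rows of
$A$, and also its first $\max(t-n_j,0)$ rows, form a matrix whose rank is within
$d$ of full, and the same holds for the columns of $B$. By \eqref{eq:RankProb},
each of these four conditions fails under $\prob_0$ with probability at most
\[
4\sum_{i>d}q^{-i(i+n_j)}\le4q^{-G}\,.
\]
Hence all steps are typical except with probability $256Jq^{-G}$. In a typical
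step, Sylvester's rank inequality shows that $z_{11}$ has rank at least $t-2d$,
and that its first $c$ columns have rank at least $c-2d$.

\medskip\noindent\emph{Decoding.}
Corner $0$ of $z$ is read from $y$. Suppose that $z_{11}$ is known and that the
step is typical. Let $W_1\subseteq\F_q^a$ be the row space of $z_{11}$, and let
$W\supseteq W_1$ be the row space of the first $a$ columns of $z$. Let
$\phi:\F_q^a\to\F_q^c$ keep the first $c$ coordinates. The receiver chooses a
linear right inverse $\psi$ of $\phi$ that maps $\phi(W_1)$ into $W_1$.

For each row $v$ of $z_{21}$, the receiver reads $\phi(v)$ from the zero block
and subtracts $\psi\phi(v)$ from the received row. The remaining noise has its
rows in $W'=(W+{\rm im}\,\psi)\cap\ker\phi$. Since $\phi(W_1)$ has codimension
at most $2d$, the space $W+{\rm im}\,\psi$ has dimension at most $t+2d$. It maps
onto $\F_q^c$, so $\dim W'\le t-c+2d$. Moreover, $W'$ contains the known space
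$W_1'=W_1\cap\ker\phi$, of dimension at least $t-c-2d$. Therefore
\[
2\dim W'-\dim W_1'\le t-c+6d\,,
\]
and Proposition~\ref{pro:Gabidulin} recovers $z_{21}$. The block $z_{12}$ is
recovered in the same way.

Now take a largest invertible submatrix of $z_{11}$. Its Schur complement in $z$
has rank at most $2d$. The part of this Schur complement in the position of
$z_{22}$ equals $z_{22}$ minus a matrix computed from $z_{11},z_{12},z_{21}$.
After subtracting that matrix from $y_{22}$, the code $\Gab(p,p',4d)$ recovers
$z_{22}$.

Each step costs $O(N^3+\max(p,p')^4)$ operations. The sizes grow geometrically,
so the total is $O(N^4)$.

\medskip\noindent\emph{Choice of $G$.}
Let $\gamma=C-R$, and take $G=2c_1\gamma N\ell/\log_2(2/\gamma)$ with $c_1<1$.
Then $J=O(\log_2(2/\gamma)+\log_2(1/c_1))$, and so
$GJ=O(c_1\log_2(2/c_1))\,\gamma N\ell$. If $c_1$ is small enough in terms of
$\lambda$ and $\omega$, then \eqref{eq:Redundancy} is at most $h+\gamma N\ell$
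for large $N$. The rate is then at least $R$, and the error probability is at
most $256Jq^{-G}\le q^{-G/2}$, as claimed.
\end{proof}

\end{document}
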